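# A short proof of the oracle inequality for independent categorical variables

Claude

*Autonomous unpublished manuscript*

Consider a sequence of independent categorical variables whose distribution is estimated by penalized least squares over a finite family of linear models. Durot, Lebarbier and Tocquet bounded the risk of this estimator, with constants that do not involve the size of the alphabet, by means of a concentration inequality from the entropy method. We give a short proof that needs only Hoeffding's lemma and the Cholesky factorization. It rests on a single exponential inequality, obtained by integrating out the observations one at a time. The proof allows smaller penalties and improves both constants of the risk bound.

## 1. Introduction

Let $Y_1,\ldots,Y_n$ be independent variables with values in $\{1,\ldots,r\}$, $r\ge2$, and encode $Y_i$ by the corresponding vector $X_i$ of the canonical basis of $\mathbb R^r$. The joint distribution is determined by the mean $s$ of the matrix with columns $X_1,\ldots,X_n$. Durot, Lebarbier and Tocquet [8] estimate $s$ by projecting the rows of this matrix onto a subspace of $\mathbb R^n$, selected by a penalized criterion in the manner of Birgé and Massart [4]. Their main result, Theorem 1 of [8], is a risk bound for an arbitrary finite family of subspaces. All the oracle inequalities and minimax upper bounds of [8] are deduced from it, and Akakpo [2] applies it to dyadic partitions.

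The difficulty is that a subspace of dimension $D$ gives a model with $rD$ parameters, whereas the penalty is only required to be of order $D$. Moreover, any constant $K>1$ is allowed in front of $D$. The Gaussian linearization of Hsu, Kakade and Zhang [11] is elementary, but it counts all $rD$ parameters. The Hanson–Wright inequality of Chen and Yang [7] is dimension-free, but it relies on decoupling and does not come with the numerical constants needed here.

The only proof of the theorem known to us is the original one. It starts from Corollary 3 of Boucheron, Lugosi and Massart [5], which is proved by the entropy method. It then bounds a conditional Efron–Stein variance, controls the noise on the sum of two models, and integrates a tail bound after several applications of Young's inequality.

In this paper, these steps are replaced by one inequality, Lemma 1. In its simplest case, it says that the squared norm $Z$ of the noise, after projection of its rows onto a subspace of dimension $D$, satisfies
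$$
\mathbb E\, e^{\lambda Z}\le(1-\lambda)^{-D},\qquad 0\le\lambda<1,
$$
for every $r$. The proof writes the relevant quadratic form as a triangular sum of $n$ squares. Because $X_i$ has norm one, each square is handled by Hoeffding's lemma, at the cost of one pivot of the form. The product of the pivots is an $n\times n$ determinant, in which $r$ does not appear. The same inequality absorbs the cross term between noise and bias, so the models can be treated one by one.

Several ideas in the argument come from earlier work. Comparing the criterion with its value at a deterministic point and summing exponential moments over the models goes back to Barron and Cover [3]. Keeping a negative quadratic term to offset a linear one is the principle of Liang, Rakhlin and Sridharan [12]. The case $\tau=1$ of inequality (9) below is the central condition of van Erven *et al.* [13] for the Brier loss, whose mixability was proved by Vovk and Zhdanov [14].

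For real-valued noise, Ziemann [15] also bounds a quadratic form by integrating one variable at a time, but he separates the diagonal and ends with a Gaussian comparison. Determinant bounds are familiar for self-normalized martingales [1], and Chen, Qian, Rakhlin and Zhivotovskiy [6] derive self-normalized inequalities from sequential prediction and a supermartingale. We have not met Lemma 1 in the literature.

Section 2 describes the framework, states the theorem and recovers the result of [8]. The theorem is proved in Section 3 and Lemma 1 in the Appendix. The minimax lower bounds of [8] are a separate matter and are not considered here.

## 2. The general framework

### 2.1. Notation

We write $X$ for the $r\times n$ matrix with columns $X_1,\ldots,X_n$, and we set $s=\mathbb E_sX$ and $\varepsilon=X-s$. The $i$th column of a matrix $t$ is $t_i$, with components $t_i^{(j)}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ stand for the entrywise inner product and norm on $r\times n$ matrices, and carry the index $r$ when applied to vectors of $\mathbb R^r$. We set $x_+=\max(x,0)$. Every random variable below takes finitely many values, so all expectations exist.

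### 2.2. The estimator

Let $\{S_m,m\in\mathcal M\}$ be a finite family of linear subspaces of $\mathbb R^n$. Let $D_m$ be the dimension of $S_m$, and let $\Pi_m$ be the $n\times n$ matrix of the orthogonal projection onto $S_m$. Projecting the rows of $X$ and of $s$ gives
$$
\hat s_m=X\Pi_m,\qquad \bar s_m=s\Pi_m .
$$
Thus $\hat s_m$ minimizes $\|X-t\|^2$ among the matrices $t$ with rows in $S_m$. Given $\operatorname{pen}:\mathcal M\to\mathbb R_+$, let $\hat m$ be any minimizer of
$$
\|X-\hat s_m\|^2+\operatorname{pen}(m),
$$
and set $\tilde s=\hat s_{\hat m}$. This is the estimator of [8], whose criterion differs from the one above only by the term $\|X\|^2$.

### 2.3. The risk bound and the choice of the penalty

Given nonnegative weights $L_m$, we set
$$
\Sigma=\sum_{m\in\mathcal M}\exp(-L_mD_m).
$$

**Theorem 1.** *Let $K>1$ and suppose that*
$$
\operatorname{pen}(m)\ge KD_m\bigl(1+\sqrt{L_m}\bigr)^2\qquad\text{for all }m\in\mathcal M. \tag{1}
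$$
*Then*
$$
\mathbb E_s\|s-\tilde s\|^2\le\frac{K+1}{K-1}\inf_{m\in\mathcal M}\bigl\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\bigr\}+K\Bigl(\frac{K+1}{K-1}\Bigr)^2\Sigma. \tag{2}
$$

This contains the original statement.

**Corollary 1** (Theorem 1 of [8])**.** *If $K>1$ and $\operatorname{pen}(m)\ge KD_m(1+2\sqrt{2L_m})^2$ for all $m$, then*
$$
\mathbb E_s\|s-\tilde s\|^2\le\frac{2K(K+1)^2}{(K-1)^3}\inf_{m\in\mathcal M}\bigl\{\|s-\bar s_m\|^2+\operatorname{pen}(m)\bigr\}+16K\Bigl(\frac{K+1}{K-1}\Bigr)^3\Sigma .
$$

**Proof.** The assumption implies (1). The two constants are those of (2) multiplied by $2K(K+1)/(K-1)^2$ and $16(K+1)/(K-1)$, respectively, and both factors exceed one. □

The strategies of [8] use penalties of the form $D_m(k_1L_m+k_2)$, with $k_1$ and $k_2$ large enough. By the Cauchy–Schwarz inequality,
$$
\bigl(1+\sqrt{L_m}\bigr)^2\le(k_1L_m+k_2)\Bigl(\frac1{k_1}+\frac1{k_2}\Bigr).
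$$
Theorem 1 therefore applies to any positive $k_1,k_2$ with $1/k_1+1/k_2<1$, taking $K=(1/k_1+1/k_2)^{-1}$.

## 3. Proof of the theorem

The probabilistic part of the proof is the following lemma, which is established in Appendix A.1.

**Lemma 1.** *Let $\Pi$ be an $n\times n$ orthogonal projection matrix of rank $D$, let $v$ be a deterministic $r\times n$ matrix and let $0\le\lambda<1$. Then*
$$
\mathbb E_s\exp\bigl(\|\varepsilon\|^2-\|\varepsilon+v\|^2+\lambda\|(\varepsilon+v)\Pi\|^2\bigr)\le(1-\lambda)^{-D}. \tag{3}
$$

**Proof of Theorem 1.** Set $\delta=(K-1)/(K+1)$, so that $0<\delta<1$ and $K(1-\delta)=1+\delta$. For $m\in\mathcal M$, define
$$
W_m=\delta\|s-\hat s_m\|^2+\|\varepsilon\|^2-\|X-\hat s_m\|^2 .
$$
For every $m$, the definitions of $\hat m$ and $\hat s_m$ give $\|X-\tilde s\|^2+\operatorname{pen}(\hat m)\le\|X-\bar s_m\|^2+\operatorname{pen}(m)$, that is,
$$
\delta\|s-\tilde s\|^2\le\|X-\bar s_m\|^2-\|\varepsilon\|^2+\operatorname{pen}(m)+W_{\hat m}-\operatorname{pen}(\hat m).
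$$
Since $\varepsilon$ is centered, taking expectations yields
$$
\delta\,\mathbb E_s\|s-\tilde s\|^2\le\|s-\bar s_m\|^2+\operatorname{pen}(m)+\sum_{m'\in\mathcal M}\mathbb E_s\bigl(W_{m'}-\operatorname{pen}(m')\bigr)_+ .
$$
Hence (2) follows once we show that, for every $m$,
$$
\mathbb E_s\bigl(W_m-\operatorname{pen}(m)\bigr)_+\le\frac K\delta\exp(-L_mD_m). \tag{4}
$$

Fix $m$, drop it from the notation and put $b=s-\bar s$. We have $b\Pi=0$, $s-\hat s=b-\varepsilon\Pi$ and $X-\hat s=b+\varepsilon-\varepsilon\Pi$. Expanding the squares gives
$$
W=(1+\delta)\|\varepsilon\Pi\|^2-2\langle\varepsilon,b\rangle-(1-\delta)\|b\|^2. \tag{5}
$$
Choose
$$
u=\delta+\sqrt L,\qquad\lambda=\frac u{1+u},\qquad\eta=(1-\delta)\lambda .
$$
Since $\eta(1+\delta)\le\lambda$ and $\eta\le1-\delta$, it follows from (5) that
$$
\eta W\le\lambda\|\varepsilon\Pi\|^2-2\langle\varepsilon,\eta b\rangle-\|\eta b\|^2 .
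$$
Because $b\Pi=0$, the right-hand side is the exponent in (3) for $v=\eta b$. Therefore
$$
\mathbb E_se^{\eta W}\le(1+u)^D\le e^{uD}. \tag{6}
$$
On the other hand, $(1+\delta)(1+\sqrt L)\ge1+u$ and $u\ge\sqrt L$, so (1) gives
$$
\eta\operatorname{pen}\ge\lambda(1+\delta)\bigl(1+\sqrt L\bigr)^2D\ge u\bigl(1+\sqrt L\bigr)D\ge(u+L)D. \tag{7}
$$
By (6), (7) and the inequality $x_+\le e^{\eta x}/\eta$, we get $\mathbb E_s(W-\operatorname{pen})_+\le e^{-LD}/\eta$. Finally, $u\ge\delta$ implies
$$
\frac1\eta=\frac{1+1/u}{1-\delta}\le\frac{1+\delta}{\delta(1-\delta)}=\frac K\delta .
$$
This proves (4), and hence the theorem. □

## Appendix

### A.1. Proof of Lemma 1

We use two textbook facts.

- *Hoeffding's lemma* [9]: a centered variable $Z$ with values in an interval of length $\ell$ satisfies $\mathbb Ee^Z\le\exp(\ell^2/8)$.
- *The Cholesky factorization* [10]: a symmetric positive definite matrix can be written $TT^{\mathrm T}$, with $T$ lower triangular and with positive diagonal.

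We begin with a single observation. Fix $i$ and $w\in\mathbb R^r$. The centered variable $2\langle\varepsilon_i,w\rangle_r$ takes its values among the numbers $2w^{(j)}-2\langle s_i,w\rangle_r$, and any two of these differ by at most $2\sqrt2\|w\|_r$. Hoeffding's lemma thus gives
$$
\mathbb E_s\exp\bigl(\|\varepsilon_i\|_r^2-\|\varepsilon_i-w\|_r^2\bigr)=\mathbb E_s\exp\bigl(2\langle\varepsilon_i,w\rangle_r-\|w\|_r^2\bigr)\le1. \tag{8}
$$
Now let $0<\tau\le1$ and $y\in\mathbb R^r$. Since $\|X_i\|_r=1$,
$$
\|X_i-\tau y\|_r^2-\|\tau X_i-y\|_r^2=(1-\tau^2)(1-\|y\|_r^2)\le1-\tau^2 .
$$
Applying (8) with $w=\tau y-s_i$, for which $\varepsilon_i-w=X_i-\tau y$, we obtain
$$
\mathbb E_s\exp\bigl(\|\varepsilon_i\|_r^2-\|\tau X_i-y\|_r^2\bigr)\le e^{1-\tau^2}\le\tau^{-2}. \tag{9}
$$

We turn to the whole sequence. The matrix $I_n-\lambda\Pi$ is positive definite, so it equals $TT^{\mathrm T}$ for a lower triangular $T$ with positive diagonal entries $\tau_1,\ldots,\tau_n$. These satisfy
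$$
\tau_i^2\le(TT^{\mathrm T})_{ii}=1-\lambda\Pi_{ii}\le1,\qquad\prod_{i=1}^n\tau_i^2=\det(I_n-\lambda\Pi)=(1-\lambda)^D .
$$
As $T$ is lower triangular, the $i$th column of $(\varepsilon+v)T=(X-s+v)T$ has the form $\tau_iX_i-y_i$, where $y_i$ is a function of $X_{i+1},\ldots,X_n$ only. The exponent in (3) is therefore
$$
\|\varepsilon\|^2-\|(\varepsilon+v)T\|^2=\sum_{i=1}^n\bigl(\|\varepsilon_i\|_r^2-\|\tau_iX_i-y_i\|_r^2\bigr).
$$
Integrate the exponential of this sum with respect to $X_1$, then $X_2$, and so on. At step $i$, only the $i$th of the remaining terms involves $X_i$, and $y_i$ is held fixed. By independence and (9), this step contributes a factor of at most $\tau_i^{-2}$. The expectation in (3) is thus at most $\prod_i\tau_i^{-2}=(1-\lambda)^{-D}$. □
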